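\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathfrak D}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title{Ground-state Stabilization by Dissipation:\\
A Short Proof via the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An open quantum system can be driven to the ground states of an observable
$V$ by a suitable choice of its couplings to the environment. Pan,
Ugrinovskii and James proved that this happens whenever $V$ is a Lyapunov
operator and either its rate of decrease or its dissipation functional
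dominates a positive multiple of $V$. This paper gives a direct proof of
their theorem. One algebraic identity shows that, in both cases, the mean
of $V(1+V)^{-1}$ decays exponentially. The proof uses no invariant states,
time averages or compactness. It also gives an explicit convergence rate,
independent of the dimension, which carries over to systems assembled from
any number of subsystems.
\end{abstract}

\section{Introduction}

Engineered dissipation is a means of preparing entangled states and of
carrying out quantum computations \cite{VWC09}. In these applications the
target is typically the ground space of a known observable, while the
ground states themselves may be unknown. One therefore wants to certify
convergence from the observable and the coupling operators alone.

Lyapunov methods in the Heisenberg picture supply such certificates. If the
generator $\G$ of the system satisfies $\G(V)\le-cV$ for an observable
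$V\ge0$ and a constant $c>0$, then integration shows that the mean of $V$
decays exponentially \cite{JG10}. The difficult case is the one in which
only $\G(V)\le0$ is known. Pan et al.\ \cite[Theorem~8]{Pan14} treated it
by means of the dissipation functional $\D(V)$, assuming that $\G(V)$
commutes with $V$. The main stability theorem of Pan, Ugrinovskii and James
\cite[Section~3]{PUJ16} dispenses with that assumption: the inequalities
$\G(V)\le0$ and $\D(V)\ge cV$ already force convergence to the ground
states.

The proof in \cite{PUJ16} is by contradiction. From a trajectory that stays
away from the ground states, it extracts an invariant state by time
averaging and compactness. It then evaluates $\G(V^2)$ in that state. This
brings in the indefinite term $V\G(V)+\G(V)V$, which is controlled by
completing a square, applying a variance inequality and bounding $\G(V)^2$.
We know of no other published proof of this case. Subsequent work has
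extended the scalability conditions \cite{PN16} and developed general
Lyapunov criteria and an invariance principle \cite{EWP20}. Benoist,
Pellegrini and Ticozzi \cite{BPT17} used Perron--Frobenius theory to show
that, in finite dimensions, a globally asymptotically stable subspace has a
strict linear Lyapunov function and is exponentially stable. Their result
upgrades the convergence in \cite{PUJ16} to exponential convergence, but it
needs that convergence as an input.

In this paper we apply the generator to $(1+V)^{-1}$ instead of $V^2$. The
term containing $\G(V)$ then takes the form $(1+V)^{-1}\G(V)(1+V)^{-1}$,
which has a sign whether or not $\G(V)$ commutes with $V$. No indefinite
term arises, and the difficult case for $V$ becomes the elementary case for
$V(1+V)^{-1}$. The whole proof consists of one identity, checked by
multiplying out, and one scalar differential inequality.

The ingredients have precedents. Replacing a weak Lyapunov function by a
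strict one is an established technique of nonlinear control \cite{MN04}.
Converting the variance of a random process into drift by a concave change
of variable is standard in probability; see, e.g.,
\cite[Section~5]{GKK18}. Resolvent regularizations of a positive operator
are used in the conservativity theory of quantum dynamical semigroups
\cite{CF98}. Our identity is an infinitesimal form, with an explicit
remainder, of Choi's inequality $\Phi(S^{-1})\ge\Phi(S)^{-1}$ for a unital
positive map $\Phi$ and $S>0$ \cite{Choi74}. The contribution here is the
observation that this remainder dominates a multiple of $\D(V)$ and so
proves the theorem, with explicit constants. None of the results just cited
is used in the proof.

Section~\ref{np} fixes the model and the definitions. Section~\ref{ls}
states the identity and the theorem and illustrates them on two examples.
Section~\ref{scal} draws a consequence for large systems, and
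Section~\ref{conc} concludes. The identity and the theorem are proved in
the Appendix, Section~\ref{app}.

\section{Notations and preliminaries}\label{np}

\subsection{Open quantum systems}

All operators act on a finite-dimensional Hilbert space. An observable is a
self-adjoint operator, $\|X\|$ is the operator norm, and a scalar stands
for that multiple of the identity. For observables, $X\le Y$ means that
$Y-X$ is positive semidefinite. This implies
$A^\dagger XA\le A^\dagger YA$ for every operator $A$. A state is an
operator $\rho\ge0$ of trace one, and $\langle X\rangle_\rho=\tr(X\rho)$.

A system with Hamiltonian $H=H^\dagger$ and coupling operators
$L_1,\dots,L_K$ has the Heisenberg-picture generator \cite{Lin76}
\begin{equation}\label{gen}
\G(X)=-i[X,H]+\sum_{k=1}^K\Big(L_k^\dagger XL_k
-\tfrac12L_k^\dagger L_kX-\tfrac12XL_k^\dagger L_k\Big).
\end{equation}
Note that $\G(1)=0$. The state $\rho_t$ of the system obeys the master
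equation, which we write as
\begin{equation}\label{master}
\frac{d}{dt}\langle X\rangle_{\rho_t}=\langle\G(X)\rangle_{\rho_t}
\qquad\text{for every }X.
\end{equation}

\subsection{Lyapunov operators and ground-state stability}

We use the terminology of \cite{PUJ16}.

\begin{defn}
An observable $V$ is a \emph{Lyapunov operator} if its smallest eigenvalue
is $0$ and $\G(V)\le0$. Its set of ground states is
$Z_V=\{\rho:\langle V\rangle_\rho=0\}$. A trajectory $\rho_t$
\emph{converges to} $Z_V$ if each of its limit points as $t\to\infty$
belongs to $Z_V$.
\end{defn}

\begin{defn}
The \emph{dissipation functional} of an observable $V$ is
\begin{equation}\label{diss}
\D(V)=\G(V^2)-\G(V)V-V\G(V)=\sum_k[V,L_k]^\dagger[V,L_k].
\end{equation}
\end{defn}

Both expressions in \eqref{diss} expand to
$\sum_k(L_k^\dagger V^2L_k-L_k^\dagger VL_kV-VL_k^\dagger VL_k
+VL_k^\dagger L_kV)$, and the second shows that $\D(V)\ge0$. The standing
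assumption $[V,H]=0$ of \cite{PUJ16} will not be needed.

\section{Lyapunov stability via the resolvent}\label{ls}

The following lemma computes the generator on the resolvent of $V$.

\begin{lem}\label{res}
Let $V\ge0$ and $R=(1+V)^{-1}$. Then
\begin{equation}\label{id}
\G(R)=R\Big(-\G(V)+\sum_k[V,L_k]^\dagger R\,[V,L_k]\Big)R .
\end{equation}
\end{lem}

For a Lyapunov operator, both terms in the parentheses are positive
semidefinite, and the second is $\D(V)$ with the positive definite weight
$R$ inserted. Each of the two conditions of \cite{PUJ16} bounds one of
these terms from below.

\medskip
\noindent\textbf{Condition ES.} $\G(V)\le-cV$ for some $c>0$.

\smallskip
\noindent\textbf{Condition DS.} $\G(V)\le0$ and $\D(V)\ge cV$ for some
$c>0$.
\medskip

The first assertion below is the theorem of \cite{PUJ16}. The second is the
stronger statement that we prove.

\begin{thm}\label{main}
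Let $V$ be a Lyapunov operator that satisfies Condition ES or Condition DS
with constant $c$. Then every trajectory $\rho_t$ converges to $Z_V$. More
precisely, with $M=1+\|V\|$,
\begin{equation}\label{rate}
\langle V\rangle_{\rho_t}\le M\,e^{-ct/M^2}\,\langle V\rangle_{\rho_0},
\qquad t\ge0 .
\end{equation}
\end{thm}

See Sections~\ref{pfres} and~\ref{pfmain} for the proofs.

\begin{rem}
If $V\ne0$ satisfies Condition DS with constant $c$, then $V/\|V\|$
satisfies it with constant $c/\|V\|$. Applying \eqref{rate} to this
operator gives the scale-invariant estimate
\begin{equation}\label{scaled}
\langle V\rangle_{\rho_t}\le
2\exp\Big(-\frac{ct}{4\|V\|}\Big)\langle V\rangle_{\rho_0}.
\end{equation}
The hypothesis $\D(V)\ge cV^2$, also considered in \cite{PUJ16}, is covered
as well, since $V^2\ge\delta V$ when $\delta$ is the smallest positive
eigenvalue of $V$.
\end{rem}

The first of our two examples tests the exponent in \eqref{scaled}. The
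second shows the effect of passing from $V$ to $V(1+V)^{-1}$.

\begin{exmp}
Take a two-level system with $H=0$, $V=v|1\rangle\langle1|$ and one
coupling $L=\sqrt\gamma\,|0\rangle\langle1|$, where $v,\gamma>0$. Then
$\G(V)=-\gamma V$ and $\D(V)=\gamma vV$. Thus Condition DS holds with
$c=\gamma v$, and the mean of $V$ decays at exactly the rate
$\gamma=c/\|V\|$. The exponent in \eqref{scaled} therefore cannot be
improved in general by more than a factor of~$4$.
\end{exmp}

\begin{exmp}
The three-level example of \cite[Section~3]{PUJ16} has
\[
V=\diag(0,1,2),\qquad L_1=|0\rangle\langle1|,\qquad
L_2=|1\rangle\langle2|+|2\rangle\langle1|,
\]
and $[V,H]=0$. Here $\G(V)=\diag(0,0,-1)$ and $\D(V)=\diag(0,2,1)$, so $V$
satisfies Condition DS but not Condition ES. For $F=V(1+V)^{-1}$, however,
\[
F=\diag\big(0,\tfrac12,\tfrac23\big),\qquad
\G(F)=\diag\big(0,-\tfrac13,-\tfrac16\big)\le-\tfrac14F .
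\]
Since $F\le V\le3F$, we obtain
$\langle V\rangle_{\rho_t}\le3e^{-t/4}\langle V\rangle_{\rho_0}$. In
\cite{PUJ16} this example is taken to show that convergence under Condition
DS need not be exponential. The failure of Condition ES in fact excludes
only an exponential bound with prefactor~$1$.
\end{exmp}

\section{Scalability of the convergence rate}\label{scal}

The conclusion of \cite{PUJ16} asks how the convergence speed scales when a
large system is built up using Condition DS. When the conditions are
imposed on each term of the total observable, Theorem~\ref{main} gives a
rate that does not depend on the number of terms.

\begin{cor}\label{sum}
Let $W_1,\dots,W_N$ be Lyapunov operators for the generator of the total
system. Suppose that each satisfies Condition ES or Condition DS with a
constant at least $c>0$, and that $1+\|W_\lambda\|\le M$ for all $\lambda$.
Then $W=\sum_\lambda W_\lambda$ is a Lyapunov operator and
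\[
\langle W\rangle_{\rho_t}\le M\,e^{-ct/M^2}\,\langle W\rangle_{\rho_0}.
\]
\end{cor}

\begin{proof}
The right side of \eqref{rate} is nondecreasing in $M$ and nonincreasing in
$c$. Hence \eqref{rate} holds for each $W_\lambda$ with the common
constants, and we sum over $\lambda$. Also $W\ge0$ and $\G(W)\le0$ by
linearity, and $\langle W\rangle_{\rho_t}\to0$ forces the smallest
eigenvalue of $W$ to be $0$.
\end{proof}

The operators $W_\lambda$ need not commute. The channel-by-channel
conditions of \cite[Section~4.1]{PUJ16} are one way to ensure that each of
them satisfies Condition ES or Condition DS.

\section{Conclusion}\label{conc}

Condition DS for a Lyapunov operator $V$ implies Condition ES for
$V(1+V)^{-1}$, which has the same ground states. The theorem of Pan,
Ugrinovskii and James follows by integration, with a rate determined by $c$
and $\|V\|$ alone. Since no compactness is involved, the proof of
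\eqref{rate} applies unchanged to bounded $V$, $H$ and $L_k$ on an
infinite-dimensional Hilbert space.

\section{Appendix}\label{app}

\subsection{Proof of Lemma~\ref{res}}\label{pfres}

Put $S=1+V$, so that $SR=RS=1$. In $S\G(R)S+\G(S)$ the Hamiltonian terms
cancel, because $S[R,H]S=-[S,H]$. By \eqref{gen}, what remains is
\begin{align*}
S\G(R)S+\G(S)
&=\sum_k\big(SL_k^\dagger RL_kS-SL_k^\dagger L_k-L_k^\dagger L_kS
+L_k^\dagger SL_k\big)\\
&=\sum_k(L_k^\dagger S-SL_k^\dagger)\,R\,(SL_k-L_kS).
\end{align*}
Since $\G(S)=\G(V)$ and $[S,L_k]=[V,L_k]$, multiplying by $R$ on the left
and on the right gives \eqref{id}.\qed

\subsection{Proof of Theorem~\ref{main}}\label{pfmain}

Let $R=(1+V)^{-1}$ and $F=1-R=VR$. The operators $V$ and $R$ commute, and
$1/M\le R\le1$. Hence $V/M\le F\le V$ and $RVR=FR\ge F/M$.

Both $-\G(V)$ and $\D(V)$ are positive semidefinite, and by hypothesis one
of them is at least $cV$. As $M\ge1$, this gives
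$-\G(V)+\D(V)/M\ge cV/M$. By Lemma~\ref{res}, $R\ge1/M$ and \eqref{diss},
\[
-\G(F)=\G(R)\ \ge\ R\Big(-\G(V)+\frac1M\D(V)\Big)R
\ \ge\ \frac cM\,RVR\ \ge\ \frac c{M^2}\,F .
\]
It follows from \eqref{master} that $e^{ct/M^2}\langle F\rangle_{\rho_t}$
is nonincreasing. Therefore
\[
\langle V\rangle_{\rho_t}\le M\langle F\rangle_{\rho_t}
\le Me^{-ct/M^2}\langle F\rangle_{\rho_0}
\le Me^{-ct/M^2}\langle V\rangle_{\rho_0},
\]
which is \eqref{rate}. In particular $\langle V\rangle_{\rho_t}\to0$, so
every limit point of $\rho_t$ lies in $Z_V$.\qed

\end{document}
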